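# A short proof that Serre fibrations with 3-manifold fibers have local sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Chigogidze and Shchepin proved that sections of a Serre fibration of $LC^2$ compacta, with compact 3-manifold fibers and ANR base, extend from closed sets to neighborhoods. Their proof uses the Poincaré conjecture, Hamstrom's theorem on regular mappings, and the selection theory of filtered multivalued maps. We give a short direct proof that uses none of these. From 3-manifold topology it needs only triangulability and the sphere theorem.

## 1. Introduction

A space is $LC^2$ if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that every map $S^k\to V$, $0\le k\le2$, is null-homotopic in $U$. Maps are continuous. Manifolds are nonempty, and may be disconnected, non-orientable, or have boundary.

**Theorem.** *Let $p\colon E\to B$ be a Serre fibration of compact metric spaces, where $E$ is $LC^2$ and $B$ is an ANR. Suppose that every fiber is a compact 3-manifold. Then every section of $p$ over a closed set $A\subset B$ extends to a section over a neighborhood of $A$.*

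### Previous results

Whitney [12] constructed sections when the fibers are arcs. Surface fibers over an ANR were treated by Brodsky [1] and by Brodskiy, Chigogidze and Shchepin [2]. Hamstrom [4] studied 3-manifold fibers and local triviality over finite-dimensional bases.

The theorem above, with all fibers assumed homeomorphic, is the main result of Brodskiy, Chigogidze and Shchepin [3, Theorem 3.3]. Theirs is the only earlier proof I know. The assumption that the fibers are homeomorphic plays no role below, so I have omitted it.

### What is new

The contribution is the proof. It is simpler than that of [3] in three ways.

1. **It uses neither the Poincaré conjecture nor Hamstrom's theorem.** In [3] these provide small homeomorphisms between nearby fibers, and hence Euclidean charts of uniform size. We need no such charts. A small embedded sphere in a fiber bounds a small region, and van Kampen's theorem shows that the region is simply connected. This suffices (Lemma 3).

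2. **Explicit sets replace the Compact Filtration Lemma of [10].** We use two concentric closed balls and a third ball with its holes filled. Their radii vanish over $A$, which takes care of the prescribed section.

3. **No selection or approximation theorem for multivalued maps is quoted.** The facts about nearby fibers come directly from homotopy lifting (Lemma 1). The approximation is one induction over skeleta, proved in full.

I keep two ideas from [3]: successive approximation, and filling holes to obtain asphericity. Successive approximation of selections goes back to Michael [8]. The induction over skeleta is standard in the theory of cell-like maps [6], and its filtered form is due to Shchepin and Brodskii [10]. Kozlowski and Walsh [5] made a related use of the sphere theorem. Results like Lemma 1 are classical; see McAuley and Tulley [7].

### The idea

We approximate $B$ by a polyhedron and build an approximate section skeleton by skeleton. Ordinarily each step enlarges the ball in which the section lies. This is a problem because the dimension of the polyhedron is unbounded. However, a small ball with its holes filled has arbitrarily close aspherical neighborhoods. So no enlargement is needed beyond the 2-skeleton.

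### Tools and notation

Besides elementary algebraic topology, we use the following facts.

* **The sphere theorem** [9, 11]. A connected orientable triangulated 3-manifold with $\pi_2\ne0$ contains a piecewise linear (PL) embedded 2-sphere that is not null-homotopic. By Moise's theorem, every 3-manifold can be triangulated.
* **Basic ANR theory.** Compact manifolds are ANRs. A compact ANR in Hilbert space $H=\ell_2$ is a retract of a neighborhood. A map from a closed subset of a metric space into a convex subset of $H$ extends over the whole space, with values in that convex set (Dugundji).

Embed $E$ and $B$ in $H$. Write $F_b=p^{-1}(b)$, and $Z_b=Z\cap F_b$ for $Z\subset E$. A map into $E$ is *vertical* if its image lies in one fiber. The diameter of a map is the diameter of its image. Put $I=[0,1]$.

## 2. Nearby fibers

**Lemma 1.**

(a) *The function $(b,y)\mapsto\operatorname{dist}(y,F_b)$ is continuous on $B\times H$.*

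(b) *If $\gamma$ is a vertical path starting at $e$, and $e_n\to e$ in $E$, then there are vertical paths $\gamma_n$ starting at $e_n$ that converge uniformly to $\gamma$.*

(c) *For every $\varepsilon>0$ there is $\delta>0$ such that every vertical map $S^k\to E$, $0\le k\le2$, of diameter at most $\delta$ extends to a vertical map $D^{k+1}\to E$ of diameter less than $\varepsilon$.*

*Proof.* Both $E$ and $B$ are locally path connected. So if $x_n\to x$ in either space, there is a path $v$ with $v(0)=x$ and $v(1/n)=x_n$ for all large $n$. We say that $v$ *threads* the sequence.

(a) Let $b_n\to b$ and $e\in F_b$. Lift a path threading $(b_n)$ to a path starting at $e$. This shows that $\operatorname{dist}(e,F_{b_n})\to0$, which gives upper semicontinuity. Lower semicontinuity follows from the compactness of $E$.

(b) Let $v$ thread $(e_n)$. Lift the homotopy $(t,\tau)\mapsto pv(t)$ to a map $L\colon I^2\to E$ with $L(t,0)=v(t)$ and $L(0,\tau)=\gamma(\tau)$. For large $n$, take $\gamma_n=L(1/n,\cdot)$.

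(c) Suppose this fails for some $\varepsilon$. By compactness there are $k\le 2$ and maps $u_n\colon S^k\to F_{b_n}$, none having the required extension, whose images converge to a point $e$. Put $D=D^{k+1}$ and fix $x_0\in S^k$.

Since $E$ is $LC^2$, for large $n$ the maps $u_n$ extend to maps $v_n\colon D\to E$ whose images also converge to $e$. Join $v_n$ to $v_{n+1}$ by contracting $D$ to $x_0$, following a short path, and expanding again. This gives a map $v\colon D\times I\to E$ with $v(\cdot,0)=e$ and $v(\cdot,1/n)=v_n$ for large $n$. By using only large $n$, we can keep its image as close to $e$ as we like.

Let $R$ be a neighborhood retraction onto $B$, and put
$$G(x,t,\tau)=R\big((1-\tau)\,pv(x,t)+\tau\,pv(x_0,t)\big).$$
By relative homotopy lifting, $G$ has a lift $L$ that equals $v$ when $\tau=0$ and equals $e$ when $t=0$.

On the disc $(S^k\times I)\cup(D\times\{1\})$, the map $G(\cdot,1/n,\cdot)$ is constantly $b_n$. So the restriction of $L(\cdot,1/n,\cdot)$ to this disc is a vertical extension of $u_n$. These extensions converge uniformly to $e$, a contradiction. ∎

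## 3. Filling holes

Fix $\rho>0$ so small that

1. every component of every fiber has diameter greater than $\rho$;
2. every vertical loop of diameter at most $\rho$ is null-homotopic in its fiber.

Lemma 1(c) gives (2). If (1) could not be achieved, some sequence of components would converge to a point $e$. This contradicts Lemma 1(b), applied to a nonconstant vertical path starting at $e$.

Call a path *long* if it is vertical and has diameter greater than $\rho$. For $Z\subset E$ define
$$\operatorname{hull}Z=E\setminus\bigcup\{\gamma(I):\gamma\text{ is a long path missing }Z\}.$$
Clearly $Z\subset\operatorname{hull}Z$. By (1), the empty set has empty hull, and $(\operatorname{hull}Z)_b=\operatorname{hull}(Z_b)$. Note that a path can be retraced so that it has the same image and starts at any given point of that image.

**Lemma 2.**

(a) *If $Z$ is closed, so is $\operatorname{hull}Z$.*

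(b) *For every $\varepsilon>0$ there is $\delta>0$ such that $\operatorname{diam}Z\le\delta$ implies $\operatorname{diam}\operatorname{hull}Z<\varepsilon$.*

*Proof.* (a) Let $e_n\to e\notin\operatorname{hull}Z$, and take a long path from $e$ that misses $Z$. For large $n$, the paths $\gamma_n$ of Lemma 1(b) are long and miss $Z$. Hence $e_n\notin\operatorname{hull}Z$.

(b) Otherwise there are sets $Z_n$ converging to a point $z$, and points $e_n\in\operatorname{hull}Z_n$ converging to some $e\ne z$. The complement of a point in a connected 3-manifold is dense and path connected. So by (1) there is a long path from $e$ that misses $z$. For large $n$, the paths $\gamma_n$ of Lemma 1(b) are long and miss $Z_n$, a contradiction. ∎

By Lemma 1(c), fix $\lambda\in(0,\rho)$ such that every vertical map $S^2\to E$ of diameter at most $\lambda$ has a vertical null-homotopy of diameter less than $\rho$.

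**Lemma 3.** *Let $Z$ be a closed subset of a fiber $F$, and suppose that $C=\operatorname{hull}Z$ has diameter less than $\lambda$. Then every neighborhood $U$ of $C$ in $F$ contains an open neighborhood $W$ of $C$ such that every map $S^k\to W$, $k\ge2$, is null-homotopic in $W$.*

*Proof.* We may assume that $U$ is open and $\operatorname{diam}U<\lambda$. Each $e\in F\setminus U$ lies on a long path that misses $Z$. By the definition of the hull, this path misses $C$. Adding a small compact connected neighborhood of $e$ gives a continuum $T_e\subset F\setminus C$ of diameter greater than $\rho$. Finitely many of these continua cover $F\setminus U$. Let $W$ be the complement of their union in $F$. Then $W$ is open and $C\subset W\subset U$.

Deleting the boundary of a manifold does not change its homotopy type. So it suffices to show that each component $M$ of $W\setminus\partial F$ has $\pi_k(M)=0$ for $k\ge2$. By (1), $M$ is noncompact. By (2), its loops are null-homotopic in $F$, so $M$ is orientable.

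Let $S\subset M$ be a PL embedded 2-sphere. By the choice of $\lambda$, it is null-homotopic in an open set $V\subset F$ of diameter less than $\rho$, and hence in $V\setminus\partial F$. Therefore $S$ bounds a compact connected 3-dimensional submanifold $N\subset V\setminus\partial F$. (Take the support of a mod 2 simplicial chain with boundary $S$.) This region has two properties.

* *$N$ lies in $M$.* Each of the removed continua misses $S$, which is the frontier of $N$ in $F$. If one of them met $N$, it would lie in $N$. This is impossible because $\operatorname{diam}N<\rho$. So $N\subset W\setminus\partial F$, and hence $N\subset M$.
* *$N$ is simply connected.* Since $N$ is attached to the rest of $F$ along a 2-sphere, van Kampen's theorem shows that $\pi_1(N)\to\pi_1(F)$ is injective. By (2), this homomorphism is trivial.

Now $S=\partial N$ represents zero in $H_2(N;\mathbb Z)\cong\pi_2(N)$, so $S$ is null-homotopic in $M$. The sphere theorem gives $\pi_2(M)=0$.

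The universal cover of $M$ is therefore 2-connected. As a noncompact 3-manifold, it has no homology in degrees $\ge3$. By the Hurewicz theorem, all its homotopy groups vanish. ∎

## 4. Improving an approximate section

For $y\in H$ and $t\ge0$, put $F_b(y,t)=\{e\in F_b:\|e-y\|\le t\}$.

We combine Lemmas 1(c) and 2(b) into one modulus. There are $t_1>0$ and a continuous increasing function $\omega\colon[0,\infty)\to[0,\infty)$, with $\omega(0)=0$ and $\omega(t)\ge t$, such that for all $b$, $y$ and $0\le t\le t_1$:
$$\text{every map }S^k\to F_b(y,t),\ k=0,1,\text{ is null-homotopic in }F_b(y,\omega(t)),\tag{3}$$
$$\operatorname{hull}F_b(y,t)\subset F_b(y,\omega(t)).\tag{4}$$
Indeed, the two lemmas give numbers $t_n\downarrow0$ such that, for $t\le t_n$, both statements hold with $1/n$ in place of $\omega(t)$. It then suffices to choose $\omega$ with $\omega(t_{n+1})\ge1/n$ for all $n$.

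**Proposition 4.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $A\subset X$ be closed subsets of $B$. Let $f\colon X\to H$ satisfy $\operatorname{dist}(f(b),F_b)<\delta$ on $X$ and $f(b)\in F_b$ on $A$. Then for every $\eta>0$ there is a map $f'\colon X\to H$ such that $f'|_A=f|_A$ and*
$$\|f'(b)-f(b)\|<\varepsilon,\qquad \operatorname{dist}(f'(b),F_b)<\eta\qquad\text{for all }b\in X.$$

*Proof.* Choose $\delta>0$ with $\omega(\omega(\omega(\delta)))<\min(t_1,\lambda/2,\varepsilon/2)$. We may assume that $X\neq\emptyset$ and $\eta<\varepsilon$. Extend $f$ to a map $B\to H$, and define continuous functions
$$r_0(b)=\operatorname{dist}(f(b),F_b),\qquad r_{k+1}=\omega\circ r_k\quad(k=0,1,2).$$
They all vanish on $A$. The set $Y=\{b:r_0(b)\le\delta\}$ is a compact neighborhood of $X$.

**Step 1: two balls and a hull.** Define subsets $C^0\subset C^1\subset C^2=C^3=\cdots$ of $p^{-1}(Y)$ by setting, for $b\in Y$,
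$$C^0_b=F_b(f(b),r_0(b)),\qquad C^1_b=F_b(f(b),r_1(b)),\qquad C^2_b=\operatorname{hull}F_b(f(b),r_2(b)).$$
The sets $C^k$ are compact, by continuity and Lemma 2(a). Each $C^0_b$ is nonempty, since it consists of the points of $F_b$ nearest to $f(b)$. By (4),
$$C^2_b\subset F_b(f(b),r_3(b)).\tag{5}$$

For every $b\in Y$ and $k\ge0$ we claim:

> $(*)$ For every open $U\subset H$ containing $C^{k+1}_b$, there is a neighborhood $V\subset U$ of $C^k_b$ in $H$ such that every map $S^k\to V$ is null-homotopic in $U$.

First we find such a neighborhood $V_0$ relative to $F_b$. For $k\le1$, take $V_0=F_b(f(b),t)$ with $t$ slightly larger than $r_k(b)$. Then $F_b(f(b),\omega(t))\subset U$ by compactness, and (3) applies. For $k\ge2$, use Lemma 3, which applies because (5) gives $\operatorname{diam}C^2_b<\lambda$.

Now let $R$ be a neighborhood retraction onto $F_b$. Let $V$ be the set of all $y$ such that $R(y)\in V_0$ and the segment from $y$ to $R(y)$ lies in $U$. These segments deform $V$ into $V_0$ inside $U$, which proves $(*)$.

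**Step 2: approximation over a polyhedron.** Give $B\times H$ the sum metric, and let $\Gamma^k=\{(p(e),e):e\in C^k\}$. Let $K$ be a compact polyhedron and $\beta\colon K\to Y$ a map. Call a map $h$ from a subset of $K$ to $H$ *$(k,\theta)$-good* if $\operatorname{dist}\big((\beta(x),h(x)),\Gamma^k\big)<\theta$ for all $x$ in its domain.

*Claim. For all $k\ge0$ and $\theta>0$, every sufficiently fine triangulation of $K$ has a $(k,\theta)$-good map on its $k$-skeleton.*

For $k=0$, send each vertex $x$ to a point of $C^0_{\beta(x)}$.

Suppose the claim holds for $k$ but fails for $k+1$ and some $\theta$. For each $n>1/\theta$, choose a triangulation of mesh less than $1/n$ that has a $(k,1/n)$-good map $h_n$ on its $k$-skeleton, but no $(k+1,\theta)$-good map on its $(k+1)$-skeleton. Since $h_n$ is itself $(k+1,\theta)$-good, there is a $(k+1)$-simplex $\sigma_n$ over which $h_n|_{\partial\sigma_n}$ has no $(k+1,\theta)$-good extension.

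After passing to a subsequence, the sets $\beta(\sigma_n)$ converge to a point $b\in Y$. Since $C^k$ is compact, the sets $h_n(\partial\sigma_n)$ eventually lie in any given neighborhood of $C^k_b$. By $(*)$, for large $n$ the map $h_n|_{\partial\sigma_n}$ extends to a map of $\sigma_n$ into the open $\theta/2$-neighborhood of $C^{k+1}_b$. Once $\beta(\sigma_n)$ lies within $\theta/2$ of $b$, this extension is $(k+1,\theta)$-good. This contradiction proves the claim.

**Step 3: return to $X$.** Let $\Omega$ be the set of all $(b,y)\in B\times H$ such that
$$\operatorname{dist}(y,F_b)<\eta/2,\qquad\|y-f(b)\|<\varepsilon/2,\qquad\text{and}\quad\|y-f(b)\|<\eta/2\ \text{ if }b\in A.$$
This set is open, by Lemma 1(a) and because $A$ is closed. By (5), it contains the compact set $\Gamma^2$. Choose $\theta>0$ such that $\Omega$ contains the $2\theta$-neighborhood of $\Gamma^2$.

Since $B$ is an ANR, there are a compact polyhedron $K$ and maps $\alpha\colon X\to K$ and $\beta\colon K\to Y$ with $\|\beta\alpha(b)-b\|<\theta$ on $X$. To see this, let $\alpha$ be the coordinate projection to $\mathbb R^m\subset H$ for large $m$. Let $K$ be a small polyhedral neighborhood of $\alpha(X)$ in $\mathbb R^m$, and let $\beta$ be the restriction to $K$ of a neighborhood retraction onto $B$.

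Apply Step 2 with $k=\max(2,\dim K)$. Since $\Gamma^k=\Gamma^2$, we obtain a $(2,\theta)$-good map $h\colon K\to H$. The graph of $g=h\alpha\colon X\to H$ then lies in $\Omega$.

In particular, $\|f-g\|<\eta/2$ on $A$. Extend $(f-g)|_A$ to a map $c\colon X\to H$ with $\|c(b)\|<\eta/2$ for all $b$. Then $f'=g+c$ has the required properties. ∎

## 5. Proof of the theorem

Let $s\colon A\to E$ be a section. For $n\ge1$, let $\delta_n\le1/n$ be given by Proposition 4 for $\varepsilon=2^{-n}$. Extend $s$ to a map $f_1\colon B\to H$. By Lemma 1(a), $A$ has a closed neighborhood $X$ on which $\operatorname{dist}(f_1(b),F_b)<\delta_1$.

Applying Proposition 4 repeatedly gives maps $f_n\colon X\to H$ with
$$f_n|_A=s,\qquad\|f_{n+1}(b)-f_n(b)\|<2^{-n},\qquad\operatorname{dist}(f_n(b),F_b)<\delta_n.$$
They converge uniformly to a map $\tilde s\colon X\to H$ that extends $s$. Since the fibers are closed, $\tilde s(b)\in F_b$ for every $b\in X$. So $\tilde s$ is a section of $p$ over $X$. ∎

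## References

1. N. B. Brodsky, *Sections of maps with fibers homeomorphic to a two-dimensional manifold*, Topology Appl. 120 (2002), 77–83.
2. N. Brodskiy, A. Chigogidze and E. V. Shchepin, *Sections of Serre fibrations with 2-manifold fibers*, arXiv:0902.3312.
3. N. Brodskiy, A. Chigogidze and E. V. Shchepin, *Local sections of Serre fibrations with 3-manifold fibers*, arXiv:0902.3387.
4. M.-E. Hamstrom, *Regular mappings and the space of homeomorphisms on a 3-manifold*, Mem. Amer. Math. Soc. 40 (1961).
5. G. Kozlowski and J. J. Walsh, *Cell-like mappings on 3-manifolds*, Topology 22 (1983), 147–151.
6. R. C. Lacher, *Cell-like mappings and their generalizations*, Bull. Amer. Math. Soc. 83 (1977), 495–552.
7. L. F. McAuley and P. A. Tulley, *Fiber spaces and n-regularity*, in Topology Seminar, Wisconsin, 1965, Ann. of Math. Studies 60, Princeton University Press, 1966.
8. E. Michael, *Continuous selections. II*, Ann. of Math. 64 (1956), 562–580.
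9. C. D. Papakyriakopoulos, *On Dehn's lemma and the asphericity of knots*, Ann. of Math. 66 (1957), 1–26.
10. E. V. Shchepin and N. B. Brodskii, *Selections of filtered multivalued mappings*, Proc. Steklov Inst. Math. 212 (1996), 209–229.
11. J. H. C. Whitehead, *On 2-spheres in 3-manifolds*, Bull. Amer. Math. Soc. 64 (1958), 161–166.
12. H. Whitney, *Regular families of curves*, Ann. of Math. 34 (1933), 244–270.
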